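\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathcal{T}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[A short proof of bilateral estimates]
{A short proof of the bilateral estimates\\ for quasilinear equations\\ with sub-natural growth terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Verbitsky's existence criterion and bilateral pointwise estimates for the equation $-\Delta_p u=\sigma u^q+\mu$ in $\R^n$, where $0<q<p-1$ and $\sigma,\mu$ are arbitrary nonnegative Radon measures.

We estimate the tails of the Wolff potential of $-\Delta_p u$, which are finite even where $u$ is not. A differential inequality in one variable then replaces the iteration behind the known lower bound. One absorption inequality gives both the upper bound and the a priori bound needed for existence. Minimal solutions, renormalized solutions and capacities are not used, and the cases $\mu=0$ and $\mu\ne0$ are treated together.
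\end{abstract}

\subjclass[2020]{Primary 35J92; Secondary 31C45, 42B37}
\keywords{Wolff potentials, intrinsic potentials, $p$-Laplacian}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

We give a direct proof of the existence criterion and the sharp pointwise bounds found by Verbitsky \cite{V1} for the problem
\begin{equation}\label{main}
\begin{cases}
-\Delta_p u=\sigma u^q+\mu,\quad u\ge0\quad\text{in }\R^n,\\
\liminf\limits_{x\to\infty}u(x)=0.
\end{cases}
\end{equation}
Here $0<q<p-1$, and $\sigma,\mu$ belong to the cone $M^+(\R^n)$ of nonnegative locally finite Borel measures. A \textit{solution} is a $p$-superharmonic function $u\in L^q_{\rm loc}(\R^n,d\sigma)$ whose Riesz measure is $u^q\sigma+\mu$ and which satisfies the remaining conditions in \eqref{main}. It is \textit{nontrivial} if $u\not\equiv0$. We assume throughout that $\sigma+\mu\ne0$, since otherwise the only solution is $u\equiv0$.

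Bounded solutions for $p=2$, $\mu=0$ were investigated by Brezis and Kamin \cite{BK}. For general $p$ and $\mu=0$, Cao and Verbitsky \cite{CV} found the existence criterion, the lower bound for all solutions, and the upper bound for the minimal one. The result for all solutions and all $\mu$ is the main theorem of \cite{V1}. Later developments include uniqueness theorems \cite{PV2} and analogues for linear integral operators \cite{V2}; see the survey \cite{V3}.

Let $1<p<n$. The Wolff potential (\cite{HM}, \cite{HW}) of a measure $\nu\ge0$ is
\[
\W\nu(x)=\int_0^\infty\left[\frac{\nu(B(x,t))}{t^{n-p}}\right]^{\frac1{p-1}}\frac{dt}{t},
\]
where $B(x,t)$ denotes an open ball. We call $v$ a \textit{$p$-potential} of $\nu\in M^+(\R^n)$ if $v\ge0$ is $p$-superharmonic in $\R^n$, $-\Delta_pv=\nu$, and $\liminf_{x\to\infty}v(x)=0$. Uniqueness of $v$ is not assumed. By the theorem of Kilpel\"ainen and Mal\'y (\cite[Theorem 1.6]{KM2}, with the radius tending to infinity), every $p$-potential $v$ of $\nu$ satisfies
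\begin{equation}\label{KM}
K^{-1}\W\nu(x)\le v(x)\le K\,\W\nu(x),\qquad x\in\R^n,
\end{equation}
where $K=K(n,p)$.

For a ball $B$, let $\varkappa(B)\in[0,\infty]$ be the best constant in the inequality
\begin{equation}\label{kappa}
\left(\int_B\varphi^q\,d\sigma\right)^{\frac1q}\le\varkappa(B)\,\|\Delta_p\varphi\|^{\frac1{p-1}}.
\end{equation}
Here $\varphi$ runs over all $p$-potentials of finite measures, and $\|\cdot\|$ is the total variation. (Our proof is unchanged if one admits only those $\varphi$ with $\Delta_p\varphi\in L^1(\R^n)$.) The \textit{intrinsic} potential of \cite{CV} is
\[
\K\sigma(x)=\int_0^\infty\left[\frac{\varkappa(B(x,t))^{\frac{q(p-1)}{p-1-q}}}{t^{n-p}}\right]^{\frac1{p-1}}\frac{dt}{t}.
\]
We prove the following result, which is \cite[Theorem 1.1]{V1}.

\begin{Thm}\label{thm1}
Let $1<p<n$ and $0<q<p-1$, and let $\sigma,\mu\in M^+(\R^n)$, $\sigma+\mu\ne0$. Problem \eqref{main} has a nontrivial solution if and only if
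\begin{equation}\label{cond}
\begin{gathered}
\int_1^\infty\left[\frac{\sigma(B(0,t))}{t^{n-p}}\right]^{\frac1{p-1}}\frac{dt}{t}<\infty,\qquad
\int_1^\infty\left[\frac{\mu(B(0,t))}{t^{n-p}}\right]^{\frac1{p-1}}\frac{dt}{t}<\infty,\\
\int_1^\infty\left[\frac{\varkappa(B(0,t))^{\frac{q(p-1)}{p-1-q}}}{t^{n-p}}\right]^{\frac1{p-1}}\frac{dt}{t}<\infty.
\end{gathered}
\end{equation}
There is a constant $C=C(n,p,q)$ such that every nontrivial solution $u$ satisfies, at every $x\in\R^n$,
\begin{equation}\label{bilateral}
C^{-1}u(x)\le(\W\sigma(x))^{\frac{p-1}{p-1-q}}+\K\sigma(x)+\W\mu(x)\le C\,u(x).
\end{equation}
For $p\ge n$, problem \eqref{main} has no nontrivial solution.
\end{Thm}

The proof in \cite{V1}, the only one for general $p$ that we know of, is built on the main results of \cite{CV} and on existence lemmas from \cite{PV1}. We use no result from these papers. The main change is that we work with the \textit{tails} of the potentials, obtained by integrating over $t>r$ only. The proof becomes simpler in three respects.

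\smallskip
1. \textit{The lower bound.} In \cite[Sec.~3]{CV}, the estimate $u\ge c\,(\W\sigma)^{\frac{p-1}{p-1-q}}$ is obtained by applying an inequality for $\W[(\W\sigma)^a\sigma]$ infinitely many times and controlling the resulting constants. Here it follows from one integration of a differential inequality for the tail (Lemma~\ref{lem-ode}).

2. \textit{The upper bound.} Tails are finite, so they can always be absorbed. The absorption argument of \cite{V1} requires $u(x)<\infty$, while ours covers every $x$. The same inequality, used only at $x=0$, $r=1$, bounds the approximating sequence in the existence proof and makes $u\in L^q_{\rm loc}(\R^n,d\sigma)$ automatic. Thus neither an integral equation nor the homogeneous problem has to be solved first.

3. \textit{Existence.} The known construction relies on renormalized solutions \cite{PV1} when $\mu\ne0$. When $\mu=0$, it relies on a special subsolution and on a comparison principle for $p$-superharmonic functions (\cite[Lemma 5.2]{CV}, corrected in \cite{PV2}). We compare only finite energy solutions with $C_0^\infty$ data, and in both cases we start from a small multiple of $\sigma+\mu$ restricted to a ball.

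\smallskip
Several of the ideas below are not new. The maximal function argument in Lemmas~\ref{lem-max} and \ref{lem-kappa} is from \cite[Sec.~4]{CV}, and estimates like \eqref{local} and \eqref{average} appear in \cite[Lemma 3.1]{CV}. The proof of Theorem~\ref{thm2}(i) and the use of Young's inequality in \eqref{absorb} adapt the arguments of \cite[Lemma 3.3 and Theorem 4.1]{V1} to tails. Lemma~\ref{lem-ode} is a one-dimensional counterpart of the familiar substitution $u\mapsto u^{1-q/(p-1)}$ in the PDE (see \cite{BK}, \cite{CV}, \cite{H}). Obtaining ordered solutions as limits of ordered approximations is in the spirit of \cite{PV1}. All these steps are proved in full here. We quote only \eqref{KM}, the weak type $(1,1)$ maximal inequality, and the standard properties of $p$-superharmonic functions listed in Sec.~\ref{sec2}. None of these involves the term $\sigma u^q$.

Sec.~\ref{sec2} contains the preliminaries on potentials. In Sec.~\ref{sec3} we estimate the contribution of the term $\sigma u^q$. In Sec.~\ref{sec4} we add $\mu$ and prove Theorem~\ref{thm1}.

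\section{Nonlinear potentials}\label{sec2}

Unless stated otherwise, $1<p<n$, and $c,C$ are positive constants that depend only on $n,p,q$. The restriction of $\nu$ to $E$ is denoted by $\nu_E$. We put
\[
s=\frac1{p-1},\qquad \beta=\frac{n-p}{p-1}>0,\qquad\theta=\frac q{p-1}\in(0,1),
\]
and define, for $r>0$, the tails
\begin{align*}
\W\nu(x,r)&=\int_r^\infty\nu(B(x,t))^s\,\frac{dt}{t^{\beta+1}},\\
\K\sigma(x,r)&=\int_r^\infty\varkappa(B(x,t))^{\frac\theta{1-\theta}}\,\frac{dt}{t^{\beta+1}}.
\end{align*}
They increase to $\W\nu(x)$ and $\K\sigma(x)$ as $r\downarrow0$. By monotonicity in $t$ and a change of variables,
\begin{equation}\label{double}
\frac{\nu(B(x,2r))^s}{\beta r^\beta}\le\int_r^\infty\nu(B(x,2t))^s\,\frac{dt}{t^{\beta+1}}\le2^\beta\,\W\nu(x,r).
\end{equation}

Let $\T$ be the class of Borel measures $\nu\ge0$ with $\W\nu(0,1)<\infty$. Such measures are locally finite by \eqref{double}. For locally finite $\nu$, the finiteness of $\W\nu(x,r)$ does not depend on $x$ or on $r>0$, because $B(x,t)\subset B(y,2t)$ for $t\ge|x-y|$. Hence, by \eqref{KM}, \textit{if $\nu\ne0$ has a $p$-potential, then $\nu\in\T$ and $0<\W\nu(x,r)<\infty$ for all $x\in\R^n$, $r>0$.}

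\begin{Lem}\label{lem-local}
If $\nu\in M^+(\R^n)$ and $y\in B(x,r)$, then
\begin{equation}\label{local}
2^{-\beta}\,\W\nu(x,r)\le\W\nu(y)\le\W\nu_{B(x,2r)}(y)+2^\beta\,\W\nu(x,r).
\end{equation}
\end{Lem}

\begin{proof}
For $t\ge r$ we have $B(x,t)\subset B(y,2t)$ and $B(y,t)\subset B(x,2t)$. For $t<r$ we have $B(y,t)\subset B(x,2r)$. Integrate in $t$ and use \eqref{double}.
\end{proof}

\begin{Lem}\label{lem-max}
Let $\tau$ and $\lambda\ne0$ be finite measures, with $\W\lambda<\infty$ $d\lambda$-a.e. Then
\begin{equation}\label{ratio}
\int_{\R^n}\left(\frac{\W\tau}{\W\lambda}\right)^qd\lambda\le C\,\|\tau\|^\theta\,\|\lambda\|^{1-\theta}.
\end{equation}
\end{Lem}

\begin{proof}
On the support of $\lambda$, let $M(y)=\sup_{t>0}\tau(B(y,t))/\lambda(B(y,t))$. Then $\W\tau\le M^s\,\W\lambda$, so the integrand is at most $M^\theta$. The weak type inequality for the centered maximal function \cite[Theorem 2.19]{M} states that $\lambda(\{M>a\})\le C(n)\|\tau\|/a$ for $a>0$. Therefore
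\[
\int M^\theta d\lambda\le\theta\int_0^\infty\min\left(\|\lambda\|,\frac{C(n)\|\tau\|}a\right)a^{\theta-1}da=\frac{C(n)^\theta}{1-\theta}\,\|\tau\|^\theta\|\lambda\|^{1-\theta}.\qedhere
\]
\end{proof}

In particular, let $\lambda$ be Lebesgue measure on $B=B(x,r)$, so that $\W\lambda\le Cr^{ps}$, and let $\tau=\nu_{B(x,2r)}$. By \eqref{ratio}, the mean of $(\W\tau)^q$ over $B$ is at most $C[\nu(B(x,2r))^sr^{-\beta}]^q$. Together with \eqref{double} and \eqref{local}, this gives
\begin{equation}\label{average}
\frac1{|B(x,r)|}\int_{B(x,r)}(\W\nu)^q\,dy\le C\,\W\nu(x,r)^q.
\end{equation}

We need the following facts about $p$-superharmonic functions in $\R^n$. Weak convergence of measures is tested against $C_0^\infty(\R^n)$.

\begin{itemize}
\item[(a)] (\cite[Chapter 7]{HKM}; here $1<p<\infty$.) A weak supersolution in $W^{1,p}_{\rm loc}$ has a $p$-superharmonic representative. If $v$ is $p$-superharmonic, then each truncation $\min(v,m)$ is a weak supersolution in $W^{1,p}_{\rm loc}$. An inequality between two $p$-superharmonic functions that holds a.e.\ holds everywhere. The limit of a nondecreasing sequence of $p$-superharmonic functions is $p$-superharmonic or identically $+\infty$.
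\item[(b)] (\cite[Theorem 1.17]{KM1}.) Every sequence of nonnegative $p$-superharmonic functions has a subsequence that converges a.e.\ to a function which is $p$-superharmonic or identically $+\infty$.
\item[(c)] (\cite[Theorem 3.1]{TW}.) If nonnegative $p$-superharmonic functions $v_k$ converge a.e.\ to a $p$-superharmonic function $v$, then $\Delta_pv_k\to\Delta_pv$ weakly.
\end{itemize}

\begin{Lem}\label{lem-limit}
Let $v_k$ be $p$-potentials of measures $\nu_k$. Suppose that $\nu_k\to\nu\in\T$ weakly, and that $\nu_k(B(0,t))\le\nu(B(0,2t))$ for $t\ge1$. Then a subsequence of $(v_k)$ converges a.e.\ to a $p$-potential of $\nu$. If $(v_k)$ is nondecreasing, then $\sup_kv_k$ is a $p$-potential of $\nu$.
\end{Lem}

\begin{proof}
Let $v$ be a limit given by (b), or $v=\sup_kv_k$ in the monotone case. By \eqref{double}, $\W\nu_k(0,r)\le2^\beta\,\W\nu(0,r)$ for $r\ge1$. So \eqref{KM}, \eqref{average} and Fatou's lemma give
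\[
\frac1{|B(0,r)|}\int_{B(0,r)}v^q\,dy\le C\,\W\nu(0,r)^q\longrightarrow0\qquad(r\to\infty).
\]
Hence $\liminf_{x\to\infty}v(x)=0$. In particular $v\not\equiv+\infty$, so $v$ is $p$-superharmonic, and $-\Delta_pv=\nu$ by (c).
\end{proof}

Fix standard mollifiers $\rho_k\ge0$ supported in $B(0,1/k)$. For $\nu\in\T$, let
\[
\nu^{(k)}=\rho_k*\nu_{B(0,k)}\in C_0^\infty(\R^n).
\]
Then $\nu^{(k)}\to\nu$ weakly, and $\nu^{(k)}(B(0,t))\le\nu(B(0,2t))$ for $t\ge1$. By Sobolev's inequality and strict convexity, the functional $\int(\frac1p|\nabla v|^p-v\,\nu^{(k)})\,dx$ has a unique minimizer among $v\in L^{\frac{np}{n-p}}(\R^n)$ with $|\nabla v|\in L^p(\R^n)$. It solves $-\Delta_pv=\nu^{(k)}$, and we denote its $p$-superharmonic representative by $S_k\nu$. Testing the difference of two such equations with $(S_k\nu-S_k\nu')^+$ shows that
\begin{equation}\label{order}
\nu\le\nu'\quad\Longrightarrow\quad S_k\nu\le S_k\nu'.
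\end{equation}
In particular $S_k\nu\ge0$. Since $S_k\nu\in L^{\frac{np}{n-p}}(\R^n)$, it is a $p$-potential of $\nu^{(k)}$. Thus \textit{Lemma~\ref{lem-limit} applies to every subsequence of $(S_k\nu)$.}

If $\nu$ is finite, then $\|\nu^{(k)}\|\le\|\nu\|$. Moreover, $\nu(U)\le\liminf_k\nu^{(k)}(U)$ for open sets $U$, so $\W\nu\le K\liminf_kS_k\nu$ by Fatou's lemma and \eqref{KM}. Taking $\varphi=S_k\nu$ in \eqref{kappa} and using Fatou's lemma again, we get, whenever $\varkappa(B)<\infty$,
\begin{equation}\label{embed}
\int_B(\W\nu)^q\,d\sigma\le K^q\,\varkappa(B)^q\,\|\nu\|^\theta.
\end{equation}

\section{Homogeneous equations}\label{sec3}

The equation $-\Delta_pv=\sigma v^q$ is governed by the function
\[
H(x,r)=\W\sigma(x,r)^{\frac1{1-\theta}}+\K\sigma(x,r).
\]

\begin{Thm}\label{thm2}
Let $v$ be a $p$-potential of $\nu\ne0$, and let $x\in\R^n$, $r>0$.

{\rm(i)} We have $\W(v^q\sigma)(x,r)\le C\,\W\nu(x,r)^\theta\,H(x,r)^{1-\theta}$.

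{\rm(ii)} If $v^q\sigma\le\nu$, then $H(x,r)\le C\,\W\nu(x,r)$.
\end{Thm}

The next two lemmas treat the two terms of $H$ in (ii). In both, $v$ is a $p$-potential of $\nu\ne0$.

\begin{Lem}\label{lem-ode}
If $v^q\sigma\le\nu$, then $\W\sigma(x,r)\le C\,\W\nu(x,r)^{1-\theta}$.
\end{Lem}

\begin{proof}
The function $f(t)=\W\nu(x,t)$ is positive, finite and locally Lipschitz on $(0,\infty)$. By \eqref{KM} and \eqref{local}, $v\ge cf(t)$ on $B(x,t)$. Hence $\nu(B(x,t))\ge cf(t)^q\sigma(B(x,t))$, and for a.e.\ $t$,
\[
-f'(t)=\frac{\nu(B(x,t))^s}{t^{\beta+1}}\ge c\,f(t)^\theta\,\frac{\sigma(B(x,t))^s}{t^{\beta+1}}.
\]
Dividing by $f(t)^\theta$ and integrating, we obtain
\[
c\,\W\sigma(x,r)\le-\int_r^\infty f(t)^{-\theta}f'(t)\,dt=\frac{f(r)^{1-\theta}}{1-\theta}.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem-kappa}
If $v^q\sigma\le\nu$, then $\varkappa(B)^q\le C\,\nu(B)^{1-\theta}$ for every ball $B$.
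\end{Lem}

\begin{proof}
We may assume that $\sigma(B)>0$. Let $\lambda=v^q\sigma_B$. Since $v>0$ by \eqref{KM}, we have $0<\|\lambda\|\le\nu(B)<\infty$. Consequently $\W\lambda\le\W\nu\le Kv<\infty$ $d\sigma$-a.e.\ on $B$. If $\varphi$ is a $p$-potential of a finite measure $\tau$, then \eqref{KM} and Lemma~\ref{lem-max} give
\[
\int_B\varphi^q\,d\sigma=\int\left(\frac\varphi v\right)^qd\lambda\le K^{2q}\int\left(\frac{\W\tau}{\W\lambda}\right)^qd\lambda\le C\,\|\tau\|^\theta\,\nu(B)^{1-\theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) We may assume that $H(x,r)<\infty$. Then $\varkappa(B(x,t))$, which is nondecreasing in $t$, is finite for all $t$. Let $t\ge r$. Using \eqref{KM}, then \eqref{local} on $B(x,t)$, and then \eqref{embed} for $\nu_{B(x,2t)}$, we find
\[
\int_{B(x,t)}v^q\,d\sigma\le C\,\varkappa(B(x,t))^q\,\nu(B(x,2t))^\theta+C\,\W\nu(x,r)^q\,\sigma(B(x,t)).
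\]
Raising this to the power $s$ and integrating gives
\begin{align*}
\W(v^q\sigma)(x,r)&\le C\int_r^\infty\varkappa(B(x,t))^\theta\,\nu(B(x,2t))^{s\theta}\,\frac{dt}{t^{\beta+1}}\\
&\qquad+C\,\W\nu(x,r)^\theta\,\W\sigma(x,r).
\end{align*}
By H\"older's inequality and \eqref{double}, the integral on the right is at most $\K\sigma(x,r)^{1-\theta}\,[2^\beta\,\W\nu(x,r)]^\theta$. This proves (i).

(ii) Lemma~\ref{lem-kappa} says that $\varkappa(B)^{\frac\theta{1-\theta}}\le C\nu(B)^s$, and so $\K\sigma(x,r)\le C\,\W\nu(x,r)$. The other term of $H$ is bounded by Lemma~\ref{lem-ode}.
\end{proof}

\section{Non-homogeneous equations}\label{sec4}

We now set
\[
\Phi(x,r)=H(x,r)+\W\mu(x,r).
\]
Conditions \eqref{cond} say exactly that $\Phi(0,1)<\infty$. As $r\downarrow0$, $\Phi(x,r)$ increases to the middle expression in \eqref{bilateral}.

\begin{Thm}\label{thm3}
Let $x\in\R^n$ and $r>0$. If $v$ is a $p$-potential of $\nu\ne0$, then
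\begin{equation}\label{absorb}
\W(v^q\sigma+\mu)(x,r)\le\tfrac12\,\W\nu(x,r)+C\,\Phi(x,r).
\end{equation}
If $u$ is a nontrivial solution to \eqref{main} and $\omega=u^q\sigma+\mu$, then
\begin{equation}\label{tails}
C^{-1}\Phi(x,r)\le\W\omega(x,r)\le C\,\Phi(x,r).
\end{equation}
\end{Thm}

\begin{proof}
The left side of \eqref{absorb} is at most $2^s[\W(v^q\sigma)(x,r)+\W\mu(x,r)]$. So \eqref{absorb} follows from Theorem~\ref{thm2}(i) and Young's inequality.

A nontrivial solution $u$ is a $p$-potential of $\omega$, and $\omega\ne0$ by \eqref{KM}. Since $\W\omega(x,r)<\infty$, inequality \eqref{absorb} with $v=u$, $\nu=\omega$ gives the upper bound in \eqref{tails}. The lower bound follows from Theorem~\ref{thm2}(ii) and $\mu\le\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\textit{Estimates and necessity.} Let $u$ be a nontrivial solution. Letting $r\downarrow0$ in \eqref{tails} and using \eqref{KM}, we obtain \eqref{bilateral} at every $x$, whether or not $u(x)$ is finite. Taking $x=0$, $r=1$ in \eqref{tails}, we get $\Phi(0,1)\le C\,\W\omega(0,1)<\infty$, which is \eqref{cond}.

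\smallskip
\textit{Sufficiency.} Suppose that $\Phi(0,1)<\infty$. Choose a ball $B$ with $(\sigma+\mu)(B)>0$, and let $\omega_0=\varepsilon(\sigma+\mu)_B\in\T$. By \eqref{KM} and \eqref{local}, every $p$-potential $v$ of $\omega_0$ satisfies $v^q\ge\delta\varepsilon^\theta$ on $B$, where $\delta>0$ is independent of $\varepsilon$ and $v$. Since $\theta<1$, we can fix $\varepsilon\in(0,1]$ with $\delta\varepsilon^\theta\ge\varepsilon$. Then
\begin{equation}\label{start}
\omega_0\le v^q\sigma+\mu\quad\text{for every $p$-potential $v$ of $\omega_0$.}
\end{equation}

We define measures $\omega_j$, functions $u_j$ and infinite sets $\mathbb N=N_{-1}\supset N_0\supset N_1\supset\cdots$ by recursion. Suppose that $N_{j-1}$ and a nonzero $\omega_j\in\T$ are given. By Lemma~\ref{lem-limit}, there are an infinite set $N_j\subset N_{j-1}$ and a $p$-potential $u_j$ of $\omega_j$ such that
\[
S_k\omega_j\to u_j\quad\text{a.e.\ as }k\to\infty,\ k\in N_j.
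\]
Put $\omega_{j+1}=u_j^q\sigma+\mu$. This measure is nonzero because $u_j>0$. By \eqref{absorb},
\[
\W\omega_{j+1}(0,1)\le\tfrac12\,\W\omega_j(0,1)+C\,\Phi(0,1).
\]
Thus $\omega_{j+1}\in\T$, the recursion continues, and
\begin{equation}\label{bound}
\sup_j\W\omega_j(0,1)\le\W\omega_0(0,1)+2C\,\Phi(0,1)<\infty.
\end{equation}

Both $(\omega_j)$ and $(u_j)$ are nondecreasing. Indeed, $\omega_0\le\omega_1$ by \eqref{start}. If $\omega_j\le\omega_{j+1}$, then $S_k\omega_j\le S_k\omega_{j+1}$ for all $k$ by \eqref{order}. Letting $k\to\infty$ in $N_{j+1}\subset N_j$, we get $u_j\le u_{j+1}$ a.e., and hence everywhere by (a). Therefore $\omega_{j+1}\le\omega_{j+2}$.

Let $u=\sup_ju_j>0$ and $\omega=u^q\sigma+\mu$. By monotone convergence, $\omega_j(E)\uparrow\omega(E)$ for every Borel set $E$, and so $\omega\in\T$ by \eqref{bound}. In particular $\omega$ is locally finite, whence $u\in L^q_{\rm loc}(\R^n,d\sigma)$ and $\omega_j\to\omega$ weakly. By Lemma~\ref{lem-limit}, $u$ is a $p$-potential of $\omega$. That is, $u$ is a nontrivial solution to \eqref{main}.

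\smallskip
\textit{The case $p\ge n$.} This is the classical Liouville theorem, whose proof we recall. Let $u\ge0$ be $p$-superharmonic, and let $w=1+\min(u,m)$, $m>0$. For $R>1$, put $\eta(x)=\min\{1,(2-\log|x|/\log R)^+\}$, so that $\eta=1$ on $B(0,R)$. By (a), we may test $-\Delta_pw\ge0$ with $\eta^pw^{1-p}$. H\"older's inequality then gives
\[
\int\eta^p|\nabla\log w|^p\,dx\le C\int|\nabla\eta|^p\,dx\le C(\log R)^{1-p}.
\]
Letting $R\to\infty$, we see that $w$ is constant for every $m$. Hence $u$ is constant, and the condition at infinity forces $u\equiv0$.
\end{proof}

The tails also describe solutions at each positive scale.

\begin{Cor}
Every nontrivial solution $u$ to \eqref{main} satisfies
\[
C^{-1}\Phi(x,r)\le\inf_{B(x,r)}u\le C\,\Phi(x,r),\qquad x\in\R^n,\ r>0.
\]
\end{Cor}

\begin{proof}
By \eqref{KM}, \eqref{local} and \eqref{average}, the infimum is comparable to $\W\omega(x,r)$. Now apply \eqref{tails}.
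\end{proof}

\begin{Rem}
The proofs of Theorems~\ref{thm2} and \ref{thm3} use the differential operator only through \eqref{KM} and \eqref{embed}, and they work for any $\beta>0$. Let $0<\alpha<n/p$ and $\beta=\frac{n-\alpha p}{p-1}$, so that $\W$ becomes the fractional potential $\W_{\alpha,p}$. Define $\varkappa(B)$ as the best constant in \eqref{embed} with $K=1$. The same proofs then give \eqref{bilateral} at every point, with $C=C(n,p,q,\alpha)$, for all nonnegative solutions $u\not\equiv0$, $u\not\equiv\infty$ of
\[
u=\W_{\alpha,p}(u^q\sigma)+\W_{\alpha,p}\mu\quad\text{in }\R^n.
\]
This is the integral equation treated in \cite[Theorem 4.1]{V1}.
\end{Rem}

\end{document}
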